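\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[margin=1.06in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\ua}{\underline{a}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\et}{\widetilde{e}}
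\newcommand{\laurent}{\BZ(\!(q^{1/w})\!)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title[An elementary proof of the Fourier expansion principle]{An elementary proof of the Fourier expansion principle for powers of Tate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kallal recently identified the coherent cohomology of line bundles on powers of the Tate curve over $\laurent$ with the cohomology of the period lattice acting on a ring of convergent Laurent series. This article gives a short proof of that theorem and of its equivariant refinement, using only schemes. Tate's parametrization is a morphism from the spectrum of the ring in question, and the Koszul complex of the periods is then a resolution of the structure sheaf. Exactness can be tested on ample twists, where it amounts to summing a geometric series. No formal model, adic space, GAGA theorem or Theorem~B is needed, and the argument applies to all vector bundles.
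\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a short proof of Kallal's Fourier expansion principle \cite{Kal}. The principle computes the coherent cohomology of a line bundle on a power of the Tate curve, in every degree, as group cohomology of the lattice of periods.

\subsection{An illustration in the case of one Tate curve}
Let $E$ be the Tate curve over $\BZ(\!(q)\!)$, with origin $[1]$. Let $A$ be the ring of series $\sum_{m\in\BZ}a_mZ^m$ over $\BZ(\!(q)\!)$ with $v(a_m)/|m|\to\infty$, where $v$ is the $q$-adic valuation. For the bundle $\OO(n[1])$, the principle says that $H^0$ and $H^1$ are the kernel and cokernel of $T-1$ on $A$, where
\[(Tf)(Z)=(-Z)^nf(qZ).\]
When $n\geq1$ this can be checked by hand. The iterates $T^jZ^m$ tend to zero as $j\to\pm\infty$, so geometric series show that $T-1$ is surjective, and its kernel has a basis of $n$ theta series.

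This easy case implies all the others. We will see that Tate's parametrization is a morphism of \emph{schemes} $\pi:\Spec A\to E$, invariant under $\sigma:Z\mapsto qZ$. So there is a complex of quasicoherent sheaves
\begin{equation}\label{short}
0\longrightarrow\OO_E\longrightarrow\pi_*\OO\xrightarrow{\ \sigma-1\ }\pi_*\OO\longrightarrow0.
\end{equation}
By the computation above, its global sections are exact after twisting by any positive power of the ample bundle $\OO([1])$. Hence \eqref{short} is exact. Its tensor product with an \emph{arbitrary} line bundle is an acyclic resolution of that bundle, because $\Spec A$ is affine. Taking global sections gives the principle.

\subsection{Statement of main result}
Fix $g,w\geq1$, and now let $E$ be the Tate curve over $K=\laurent$. Let $A$ be the ring of everywhere convergent Laurent series in $Z_1,\dots,Z_g$ over $K$, which is denoted $\OO(\mathbf G_m^{g,\mathrm{an}})$ in \cite{Kal}. A symmetric integer matrix $B$, with quadratic form $Q(y)=\frac12y^\top By$ and diagonal $b\in\BZ^g$, and a tuple $\ua\in(K^\times)^g$ determine a line bundle $\LL^{Q,\ua}$ on $E^g$. The main result is a canonical isomorphism
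\[H^i(E^g,\LL^{Q,\ua})\simeq H^i(\BZ^g,A)\qquad(i\geq0),\]
where $y\in\BZ^g$ acts on $A$ by
\begin{equation}\label{action}
(y\cdot f)(Z)=J_y(Z)\,f(q^yZ),\qquad J_y(Z)=q^{\,Q(y)-b\cdot y/2}\,Z^{By}\,\prod_{j=1}^ga_j^{y_j}.
\end{equation}
The form $Q$ may be indefinite or degenerate. This is Theorem~\ref{main} below, and Theorem~4.2 of \cite{Kal}. We also prove the equivariant version with its evaluation map, which is Theorem~\ref{mainequiv} below and Theorem~4.3 of \cite{Kal}. Both are deduced from an argument valid for all vector bundles, with $\BZ$ replaced by any integral domain.

\subsection{Some ideas of the proof}
For general $g$, the complex \eqref{short} becomes a Koszul complex and the argument is otherwise the same. There are only two estimates. One is the geometric series already mentioned. The other shows that the homogeneous coordinates of Tate's parametrization generate the unit ideal of $A$, which is what makes $\pi$ a morphism; it comes from one infinite product.

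Apart from standard homological algebra and standard facts about quasicoherent sheaves and Weierstrass curves, the only input is that Tate's series respect the group law. The equivariant version needs no further construction, since the orthogonal group acts on $\Spec A$ itself.

\subsection{Relationship to earlier work}
Theorems~\ref{main} and~\ref{mainequiv} are due to Kallal. The proof in \cite{Kal} uniformizes the line bundles by the theory of Mumford and Faltings--Chai \cite{FC}, constructs toric models of infinite type together with an ampleness criterion for them, and then applies formal GAGA and Kedlaya--Liu's Theorem~B for adic spaces \cite{KL}. In the equivariant case it uses a different fan for each tuple of group elements. A second route, through GAGA for adic spaces, is sketched in \cite[\S1.2]{Kal}. None of these tools is used here. Kallal also deduces from \cite{FC} that every rigidified line bundle on $E^g$ is some $\LL^{Q,\ua}$. That classification is separate from the two theorems, and we neither use it nor reprove it.

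Several ingredients have precedents. The case of global sections of ample bundles is in \cite[Ch.~III, Theorem~6.2]{FC}; we prove the simplest instance directly in Lemma~\ref{sections}. The Tate curve is described as the Proj of a ring of invariant series in \cite[Appendix~C]{Ok}, and Tate's series are used to define a morphism of schemes in \cite[\S2.4]{AS}. Over $\BC$ the principle is classical; see \cite{Zh} for explicit cocycles and \cite[Lemma~2.1]{PR} for $g=1$. The relation between sheaves on the Tate curve over a complete field and $q$-difference modules is studied in \cite{SV}. Solving $q$-difference equations by iteration is also classical. Reducing a comparison theorem to the twisting sheaves goes back to Serre \cite{GAGA}, and reducing it to the structure sheaf by the projection formula is a central device in Hall's treatment of GAGA \cite{Hall}. What we add is the use of the affine scheme $\Spec A$ as the uniformizing space, and the resulting resolution.

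\subsection{Outline of this article}
Section~\ref{notation} fixes notation, and Section~\ref{statements} defines the line bundles and states the two theorems in full. Section~\ref{uniformization} constructs $\pi$. The theorems are proved in Sections~\ref{computation} and~\ref{equivariant}.

\section{Notation}\label{notation}

\begin{itemize}
\item $k$ is an integral domain; in \cite{Kal} it is $\BZ$. We put $K=k(\!(q^{1/w})\!)$, with valuation $v$ normalized by $v(q)=1$.
\item $A_g$ is the ring of series $f=\sum_{\chi\in\BZ^g}a_\chi Z^\chi$ over $K$ such that $v(a_\chi)+r\cdot\chi\to\infty$ for every $r\in\BR^g$. We put $A=A_g$ and $A_0=K$, and
\[v_r(f)=\min_\chi\,(v(a_\chi)+r\cdot\chi).\]
\item A \emph{monomial} is an element $cZ^\chi$ with $c\in K^\times$.
\item $F_g$ is the complete valued field $\Frac(k[Z_1,\dots,Z_g])(\!(q^{1/w})\!)$.
\item $Y=\BZ^g$ is the lattice of periods, with standard basis $\sigma_1,\dots,\sigma_g$, and $q^yZ$ means $(q^{y_1}Z_1,\dots,q^{y_g}Z_g)$.
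\item $\BH^i(G,C^\bullet)$ is the hypercohomology of a group $G$ with values in a complex $C^\bullet$.
\end{itemize}

The following facts are immediate from the definitions. Each $v_r$ is ultrametric and satisfies $v_r(fh)\geq v_r(f)+v_r(h)$, and $A_g$ is complete for the topology defined by all the $v_r$. If $f_n\to0$, then $\sum f_n$ and $\prod(1+f_n)$ converge in any order, and each $v_r$ is bounded below on the set of all subproducts. Substituting monomials of $A_g$ for the variables of $A_h$ is a continuous $K$-algebra map $A_h\to A_g$. Expanding in powers of $q^{1/w}$ embeds $A_g$ continuously in $F_g$, so $A_g$ is a domain.

\section{Powers of the Tate curve, and statements of main results}\label{statements}

\subsection{The Tate curve}
Put $s_j=\sum_{n\geq1}n^jq^n/(1-q^n)$. The Tate curve is the elliptic curve $E\subset\mathbf P^2_K$ with equation
\[\sy^2+\sx\sy=\sx^3-5s_3\,\sx-\frac{5s_3+7s_5}{12},\]
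whose coefficients lie in $\BZ[\![q]\!]$. This is the usual Weierstrass model of the curve $\mathbf G_m/q^\BZ$ of \cite[VII]{DR} used in \cite{Kal}; see \cite[\S8.8]{KM}. We need the following part of Tate's theorem.

\begin{theorem}[{\cite[Theorem~1]{Tate}}]\label{tate}
Let $F$ be a complete nonarchimedean field, and let $q\in F$ satisfy $0<|q|<1$. For $u\in F^\times\setminus q^\BZ$ put
\[\sx(u)=\sum_{n\in\BZ}\frac{q^nu}{(1-q^nu)^2}-2s_1,\qquad
\sy(u)=\sum_{n\in\BZ}\frac{(q^nu)^2}{(1-q^nu)^3}+s_1.\]
Then $u\mapsto(\sx(u),\sy(u))$, extended by sending $q^\BZ$ to the origin, is a group homomorphism $F^\times\to E(F)$.
\end{theorem}

For $c\in K^\times$, the resulting point of $E(F_0)$ comes from a unique section $[c]\in E(K)$, the class of $c$; we will see this again in Proposition~\ref{morphism}. We also regard $[c]$ as a Cartier divisor. In particular $[1]$ is the origin.

\subsection{Definition of the line bundles}
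Let $X=E^g$, with identity section $e$, projections $p_i$, and sum maps $m_{ij}=p_i+p_j$. Let $B=(b_{ij})$ be a symmetric integer $g\times g$ matrix, $Q(y)=\frac12y^\top By$ and $b=(b_{11},\dots,b_{gg})$. Following \cite[\S4.2]{Kal}, for a line bundle $\MM$ on $E$ and $\ua\in(K^\times)^g$ we put
\begin{align*}
\MM^Q&=\bigotimes_ip_i^*\MM^{b_{ii}}\otimes\bigotimes_{i<j}\bigl(m_{ij}^*\MM\otimes p_i^*\MM^{-1}\otimes p_j^*\MM^{-1}\bigr)^{b_{ij}},\\
\LL^{Q,\ua}&=\OO([-1])^Q\otimes\bigotimes_ip_i^*\OO([-a_i^{-1}]-[-1]).
\end{align*}
These bundles are taken with a rigidification along $e$. Any choice will do.

\subsection{Full statement of the non-equivariant and equivariant principles}

\begin{theorem}\label{main}
For all $g,w\geq1$, all $B$ and $\ua$, and all $i\geq0$, there is a canonical isomorphism
\[\Phi:H^i(X,\LL^{Q,\ua})\xrightarrow{\ \sim\ }H^i(Y,A),\]
where $Y$ acts on $A$ by \eqref{action}.
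\end{theorem}

Now let $\Gamma\subset\mathrm{GL}_g(\BZ)$ be any subgroup preserving $Q$. It acts on $X$, and on the variables by $(\gamma Z)_i=\prod_jZ_j^{\gamma_{ij}}$. Fix $a\in\{\pm1,\pm q^{1/2}\}\cap K$ and write $a^2=q^{1-\epsilon}$ with $\epsilon\in\{0,1\}$. Put
\[\LL=\OO([-a^{-1}])^Q,\qquad\delta_\gamma=\epsilon\,(b-\gamma^\top b)/2.\]
The vector $\delta_\gamma$ is integral, because $b\cdot y\equiv y^\top By\pmod2$ for all $y\in\BZ^g$. We will check that $\LL\simeq\LL^{Q,\ua}$ with $a_j=a^{b_{jj}}$, and that there are unique rigidified isomorphisms $\gamma^*\LL\simeq\LL$. These make $\LL$ equivariant.

\begin{theorem}\label{mainequiv}
Let $\Gamma\ltimes Y$ act on $A$ by \eqref{action}, with $a_j=a^{b_{jj}}$, and by
\begin{equation}\label{gammaaction}
(\gamma^{-1}\cdot f)(Z)=Z^{\delta_\gamma}f(\gamma Z).
\end{equation}
For all $i\geq0$ there is a commutative diagram with canonical isomorphisms as rows,
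\[
\begin{tikzcd}[column sep=large]
H^i(X,\LL)\arrow[r,"\Phi","\sim"']&H^i(Y,A)\\
H^i_\Gamma(X,\LL)\arrow[u]\arrow[d,"e^*"']\arrow[r,"\sim"']&H^i(\Gamma\ltimes Y,A)\arrow[u]\arrow[d]\\
H^i_\Gamma(\Spec K,\OO)\arrow[r,"\sim"']&H^i(\Gamma,K).
\end{tikzcd}
\]
The upward maps are restrictions. The lower right vertical map restricts to $\Gamma$ and evaluates at $Z=(1,\dots,1)$.
\end{theorem}

\section{Uniformization by an affine scheme}\label{uniformization}

\subsection{Clearing the denominators of Tate's series}
We work first in $A_1$. Put $u_n=q^nZ$ for $n\geq0$ and $u_n=(q^nZ)^{-1}$ for $n<0$, so that $u_n\to0$ as $|n|\to\infty$. Define elements of $A_1$ by
\begin{gather*}
\theta=\prod_{n\in\BZ}(1-u_n),\qquad\theta_n=\prod_{m\neq n}(1-u_m),\\
\xi=\sum_{n\in\BZ}u_n\theta_n^2-2s_1\theta^2,\qquad
\eta=\sum_{n\geq0}u_n^2\theta_n^3-\sum_{n<0}u_n\theta_n^3+s_1\theta^3.
\end{gather*}
For a monomial $u\in A_g$ outside $q^\BZ$, we have $\theta(u)\neq0$, and termwise comparison in $F_g$ gives
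\begin{equation}\label{cleared}
\xi(u)=\theta(u)^2\,\sx(u),\qquad\eta(u)=\theta(u)^3\,\sy(u).
\end{equation}
Shifting the product gives $\theta(qZ)=-Z^{-1}\theta(Z)$, and hence
\begin{equation}\label{quasi}
\theta(q^nZ)=q^{-n(n-1)/2}(-Z)^{-n}\theta(Z)\qquad(n\in\BZ).
\end{equation}
Since $\sx$ and $\sy$ are periodic, $\xi$ and $\eta$ transform like $\theta^2$ and $\theta^3$. At $Z=1$ the series $\theta$ and $\theta_n$ for $n\neq0$ vanish, while $\theta_0$ takes the value $\rho=\prod_{m\geq1}(1-q^m)^2\in K^\times$. Therefore
\begin{equation}\label{values}
\xi(q^n)=q^{-n(n-1)}\rho^2,\qquad\eta(q^n)=(-1)^nq^{-3n(n-1)/2}\rho^3.
\end{equation}

\begin{lemma}\label{bezout}
The elements $\theta$ and $\xi\eta$ generate the unit ideal of $A_1$.
\end{lemma}

\begin{proof}
If $h=\sum a_mZ^m\in A_1$ vanishes at $c\in K^\times$, then $Z-c$ divides $h$. Indeed, the Laurent polynomial $(Z^m-c^m)/(Z-c)$ has $v_r\geq-C(|m|+1)$ with $C=\max(|r|,|v(c)|)$, so $\sum a_m(Z^m-c^m)/(Z-c)$ converges.

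Put $f=\xi\eta$ and $c_n=1/f(q^{-n})$. By \eqref{values}, $c_n\in K^\times$ and $c_n\to0$ as $|n|\to\infty$. The series $1-c_nf$ vanishes at $q^{-n}$, and $1-u_n$ is a unit multiple of $Z-q^{-n}$. So we may write
\[1-c_nf=(1-u_n)h_n,\qquad\text{that is,}\qquad(1-u_n)(h_n-1)=u_n-c_nf,\]
with $h_n\in A_1$. For fixed $r$ and large $|n|$ we have $v_r(u_n)>0$, and then $v_r(h_n-1)=v_r(u_n-c_nf)$. Thus $h_n\to1$, and
\[\theta\prod_nh_n=\prod_n(1-c_nf)=1-f\sum_nc_n\prod_{m\prec n}(1-c_mf).\]
Here $\prec$ is the order $0,1,-1,2,-2,\dots$, and the second equality is telescoping. The last sum converges in $A_1$ because $c_n\to0$, so $1\in(\theta,f)$.
\end{proof}

\subsection{The uniformizing morphism}

\begin{proposition}\label{morphism}
The triple $(\theta\xi:\eta:\theta^3)$ defines a morphism $\Spec A_1\to E$. For a monomial $u\in A_g$, let $[u]\in E(A_g)$ be its composite with the substitution $Z\mapsto u$. Then:
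\begin{enumerate}
\item $[uu']=[u]+[u']$ and $[q]=0$. For $u=c\in K^\times$, this is the section $[c]$ above.
\item For $c\in K^\times$, the inverse image of the divisor $[c]$ under $[u]:\Spec A_g\to E$ is the subscheme cut out by $\theta(u/c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{bezout}, $\eta$ and $\theta^3$ generate the unit ideal, so the triple defines a morphism to $\mathbf P^2_K$. By \eqref{cleared} and Theorem~\ref{tate} it satisfies the homogeneous Weierstrass equation in $F_1$, hence in $A_1$.

The image of $[u]$ in $E(F_g)$ is the point attached to $u$ by Theorem~\ref{tate}. This follows from \eqref{cleared} if $u\notin q^\BZ$, and from $\theta(u)=0$ otherwise. The map $E(A_g)\to E(F_g)$ is injective, since $E$ is separated and $A_g\subset F_g$. This proves (1).

The origin $(0:1:0)$ is cut out by the first and third coordinates. Its inverse image in $\Spec A_1$ therefore has ideal $\theta\cdot(\xi,\theta^2)$, which is $(\theta)$ by Lemma~\ref{bezout}. By (1), the locus where $[u]=[c]$ is the locus where $[u/c]$ is the origin. This proves (2).
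\end{proof}

Put $S=\Spec A$ and
\[\pi=([Z_1],\dots,[Z_g]):S\longrightarrow X.\]
This morphism is affine, since $S$ is affine and $X$ is separated. By Proposition~\ref{morphism}(1), it is invariant under $Z\mapsto q^yZ$, it commutes with $\mathrm{GL}_g(\BZ)$, and $m_{ij}\circ\pi=[Z_iZ_j]$. Also $\pi\circ\et=e$, where $\et:\Spec K\to S$ is the point $Z=(1,\dots,1)$.

For a vector bundle $\FF$ on $X$, define the $A$-module
\[M(\FF)=H^0(S,\pi^*\FF).\]
We let $y\in Y$ act on it by pullback along $Z\mapsto q^yZ$.

\subsection{The pullback of $\LL^{Q,\ua}$}

\begin{lemma}\label{multiplier}
The $A$-module $M(\LL^{Q,\ua})$ has a unique generator $s$ such that $y\cdot s=J_ys$ for all $y\in Y$ and $\et^{\,*}s$ is the rigidification. The same holds for the bundle $\LL$ of Theorem~\ref{mainequiv}, with $a_j=a^{b_{jj}}$. In both cases $f\mapsto fs$ identifies $A$, with the action \eqref{action}, with this module.
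\end{lemma}

\begin{proof}
Let $u=Z^\chi$ with $\chi\neq0$, and let $a\in K^\times$. By Proposition~\ref{morphism}(2), the pullback of $\OO([-a^{-1}])$ along $[u]$ is the fractional ideal $\theta(-au)^{-1}A$, on which $Y$ acts by substitution. By \eqref{quasi}, $y$ multiplies the generator $\theta(-au)^{-1}$ by $q^{n(n-1)/2}(au)^n$, where $n=\chi\cdot y$. Taking $u=Z_i$ and $u=Z_iZ_j$, and writing $\MM=\OO([-a^{-1}])$, we obtain generators with the following multipliers:
\[
\begin{array}{lcl}
p_i^*\MM&:&q^{y_i(y_i-1)/2}(aZ_i)^{y_i},\\[2pt]
m_{ij}^*\MM\otimes p_i^*\MM^{-1}\otimes p_j^*\MM^{-1}&:&q^{y_iy_j}Z_i^{y_j}Z_j^{y_i},\\[2pt]
p_i^*\OO([-a_i^{-1}]-[-1])&:&a_i^{y_i}.
\end{array}
\]
Multiplying them according to the definition of the bundle gives a generator with multiplier $J_y$. Its pullback along $\et$ is a trivialization along $e$, so rescaling by $K^\times$ makes it the given rigidification. The ratio of two such generators satisfies $f(q^yZ)=f(Z)$ for all $y$. It is therefore a constant, and the constant is $1$.
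\end{proof}

\section{Computation of cohomology}\label{computation}

\subsection{Powers of one ample bundle}
Fix $n\geq1$. Let $T_i$ be the automorphism of the $K$-module $A_g$ given by
\[T_if=(-Z_i)^nf(Z_1,\dots,qZ_i,\dots,Z_g),\]
and let $W\subset A_1$ be the kernel of $T_1-1$ in the case $g=1$.

\begin{lemma}\label{geometric}
The $K$-module $W$ is free of rank $n$. The operator $T_g-1$ is surjective on $A_g$, with kernel $A_{g-1}\otimes_KW$, where $W$ is taken in the variable $Z_g$.
\end{lemma}

\begin{proof}
Write $T=T_g$ and $Z=Z_g$. The operator $T$ is continuous and $A_{g-1}$-linear, and
\[T^jZ^m=(-1)^{nj}q^{jm+nj(j-1)/2}Z^{m+jn}\qquad(j,m\in\BZ).\]
Split $h\in A_g$ as $h^++h^-$, where $h^+$ contains the powers $Z^m$ with $m\geq0$ and $h^-$ the others. If we apply $T^j$ to $h^+$ with $j\geq0$, or to $h^-$ with $j<0$, then $jm\geq0$ in every term. In both cases
\[v_r(T^jh^\pm)\geq v_r(h)+nj(j-1)/2+njr_g,\]
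which tends to infinity with $|j|$. So $f=\sum_{j\geq0}T^jh^+-\sum_{j<0}T^jh^-$ converges, and $(1-T)f=h$.

A series $\sum f_mZ^m$ with $f_m\in A_{g-1}$ is fixed by $T$ exactly when $f_{m+n}=(-1)^nq^mf_m$ for all $m$. It is then determined by $f_0,\dots,f_{n-1}$. Hence the convergent series $\sum_{j\in\BZ}T^jZ^m$, for $0\leq m<n$, form a basis of the kernel over $A_{g-1}$.
\end{proof}

Put $V=H^0(E,\OO(n[1]))$. The pullback of $\OO(n[1])$ to $\Spec A_1$ is $\theta^{-n}A_1$, and \eqref{quasi} shows that the period acts on numerators by $T_1$. So pulling back sections gives a map $V\to W$.

\begin{lemma}\label{sections}
The map $V\to W$ is an isomorphism.
\end{lemma}

\begin{proof}
The module $V$ has as a basis the $n$ functions $\sx^i\sy^j$ with $i\geq0$, $j\in\{0,1\}$ and $2i+3j\leq n$ \cite[\S2.2]{KM}. Their images are the series $\theta^{\,n-2i-3j}\xi^i\eta^j$. Taylor expansion at $Z=1+t$ is a ring map $A_1\to K[\![t]\!]$. It sends $\xi$ and $\eta$ to units by \eqref{values}, and it sends $\theta=(1-Z)\theta_0$ to $t$ times a unit. So the image of $\sx^i\sy^j$ expands as a unit times $t^{n-2i-3j}$, and these $n$ exponents are distinct.

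Let $W\to K^n$ extract the coefficients of these $n$ powers of $t$. The composite $V\to W\to K^n$ is triangular with units on the diagonal. All three modules are free of rank $n$, so $V\to W$ has unit determinant.
\end{proof}

Let $\NN=\bigotimes_ip_i^*\OO([1])$, an ample line bundle on $X$.

\begin{proposition}\label{ample}
For $n\geq1$, pullback is an isomorphism $H^0(X,\NN^n)\to M(\NN^n)^Y$, and $H^i(Y,M(\NN^n))=0$ for $i>0$.
\end{proposition}

\begin{proof}
The generator $\prod_i\theta(Z_i)^{-n}$ identifies $M(\NN^n)$ with $A_g$, with $\sigma_i$ acting by $T_i$. By Lemma~\ref{geometric}, the subgroup generated by $\sigma_g$ has invariants $A_{g-1}\otimes_KW$ and no higher cohomology. The other $\sigma_i$ act through the first factor, and $W$ is finite free. The Hochschild--Serre spectral sequence therefore gives
\[H^i(\BZ^g,A_g)=H^i(\BZ^{g-1},A_{g-1})\otimes_KW.\]
By induction this is $W^{\otimes g}$ for $i=0$, and zero for $i>0$. By the K\"unneth formula $H^0(X,\NN^n)=V^{\otimes g}$, and pullback is the $g$-th tensor power of the isomorphism of Lemma~\ref{sections}.
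\end{proof}

\subsection{The Koszul resolution}
For a $Y$-module $N$, the cohomology $H^\bullet(Y,N)$ is computed by the Koszul complex
\[\Kos(N)=N\otimes_\BZ\textstyle\bigwedge^\bullet Y,\qquad d(f\otimes\omega)=\sum_i(\sigma_if-f)\otimes(\sigma_i\wedge\omega).\]
The same formula makes sense for sheaves. Since $Y$ acts $\OO_X$-linearly on $\pi_*\OO_S$, we obtain a complex of quasicoherent $\OO_X$-modules
\[\KK=\bigl(0\to\OO_X\to\Kos^0(\pi_*\OO_S)\to\dots\to\Kos^g(\pi_*\OO_S)\to0\bigr).\]

\begin{proposition}\label{local}
The complex $\KK$ is exact. Consequently, for every vector bundle $\FF$ on $X$ and every affine open $U\subset X$, the $Y$-module $H^0(\pi^{-1}U,\pi^*\FF)$ has invariants $\FF(U)$ and no higher cohomology.
\end{proposition}

\begin{proof}
By the projection formula, the complex of sections of $\KK\otimes\FF$ over any open set $U$ is
\begin{equation}\label{augmented}
0\to\FF(U)\to\Kos\bigl(H^0(\pi^{-1}U,\pi^*\FF)\bigr).
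\end{equation}
Proposition~\ref{ample} says that this is exact for $U=X$ and $\FF=\NN^n$, for all $n\geq1$.

Let $s\in H^0(X,\NN^d)$ with $d\geq1$, and let $X_s$ be its nonvanishing locus. As $X$ is quasicompact and separated, every quasicoherent sheaf $\GG$ satisfies
\[\GG(X_s)=\varinjlim_mH^0(X,\GG\otimes\NN^{dm}),\]
the transition maps being multiplication by $s$ \cite[Tag 01PW]{Stacks}. Thus $\KK(X_s)$ is a direct limit of exact complexes, and is exact. The sets $X_s$ form a basis of the topology because $\NN$ is ample. So $\KK$ is exact.

It follows that $\KK\otimes\FF$ is an exact complex of quasicoherent sheaves. Its sections \eqref{augmented} over an affine open are therefore exact.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{multiplier}, Theorem~\ref{main} is a special case of the following.

\begin{theorem}\label{bundles}
For every vector bundle $\FF$ on $X$ and every $i\geq0$, there is a canonical isomorphism $\Phi:H^i(X,\FF)\to H^i(Y,M(\FF))$. It is natural in $\FF$, and for $i=0$ it is pullback along $\pi$.
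\end{theorem}

\begin{proof}
Let $\UU$ be the cover of $X$ by \emph{all} its affine opens. Consider the \v Cech complexes, formed with all ordered tuples of indices,
\[C^\bullet=\check C^\bullet(\UU,\FF),\qquad\Ct^\bullet=\check C^\bullet(\pi^{-1}\UU,\pi^*\FF).\]
On a separated scheme, any affine open cover computes the cohomology of a quasicoherent sheaf \cite[Tag 01XD]{Stacks}. So $C^\bullet$ computes $H^\bullet(X,\FF)$. Since $\pi$ and $S$ are affine, $\Ct^\bullet$ is a resolution of the $Y$-module $M(\FF)$. Finite intersections of members of $\UU$ are affine, and group cohomology commutes with products. Hence Proposition~\ref{local} gives
\begin{equation}\label{acyclic}
(\Ct^p)^Y=C^p,\qquad H^i(Y,\Ct^p)=0\quad(i>0).
\end{equation}
Both natural maps
\begin{equation}\label{Phi}
H^i(C^\bullet)\longrightarrow\BH^i(Y,\Ct^\bullet)\longleftarrow H^i(Y,M(\FF))
\end{equation}
are therefore isomorphisms, and they define $\Phi$.
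\end{proof}

The case $i=0$ lets us write down isomorphisms of line bundles.

\begin{corollary}\label{hom}
Let $\LL_1,\LL_2$ be line bundles on $X$ such that $M(\LL_1),M(\LL_2)$ have generators $t_1,t_2$ with multipliers $q^{\chi\cdot y}J_y$ and $J_y$ respectively, for some $\chi\in\BZ^g$. Then $\LL_1\simeq\LL_2$, and the isomorphisms $\LL_1\to\LL_2$ correspond under $\pi^*$ to the maps $t_1\mapsto\lambda Z^\chi t_2$ with $\lambda\in K^\times$.
\end{corollary}

\begin{proof}
Theorem~\ref{bundles} for $\LL_1^{-1}\otimes\LL_2$ identifies $\Hom(\LL_1,\LL_2)$ with the set of $f\in A$ such that $f(q^yZ)=q^{\chi\cdot y}f(Z)$ for all $y$. Comparing coefficients, this set is $KZ^\chi$. Likewise $\Hom(\LL_2,\LL_1)=KZ^{-\chi}$, and composition corresponds to multiplication.
\end{proof}

\section{Equivariant version}\label{equivariant}

Let $\Gamma$, $a$ and $\LL$ be as in Theorem~\ref{mainequiv}, and let $s$ be the generator of $M(\LL)$ from Lemma~\ref{multiplier}. That lemma and Corollary~\ref{hom} give a rigidified isomorphism $\LL\simeq\LL^{Q,\ua}$ with $a_j=a^{b_{jj}}$, matching the generators.

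Let $G=\Gamma\ltimes Y$ act on $S$, with $\gamma$ acting by $Z\mapsto\gamma Z$ and $y$ by $Z\mapsto q^{-y}Z$. A group element acts on sections by pullback along its inverse, so the action of $Y$ is the one used so far. The morphism $\pi$ is equivariant for the projection $G\to\Gamma$, and $\Gamma$ fixes $\et$.

\subsection{The action of $\Gamma$ on Fourier series}

\begin{lemma}\label{gamma}
For each $\gamma\in\Gamma$ there is a unique rigidified isomorphism $\gamma^*\LL\to\LL$. These isomorphisms form an equivariant structure, and the induced action of $\Gamma$ on $M(\LL)=A$ is \eqref{gammaaction}.
\end{lemma}

\begin{proof}
The generator $\gamma^*s$ of $M(\gamma^*\LL)$ has multiplier $J_{\gamma y}(\gamma Z)$. Since $\gamma^\top B\gamma=B$,
\[\frac{J_{\gamma y}(\gamma Z)}{J_y(Z)}=(a^2/q)^{(\gamma^\top b-b)\cdot y/2}=q^{\delta_\gamma\cdot y}.\]
By Corollary~\ref{hom}, the isomorphisms $\gamma^*\LL\to\LL$ are given by $\gamma^*s\mapsto\lambda Z^{\delta_\gamma}s$. Pulling back along $\et$ shows that the rigidified one has $\lambda=1$. This gives \eqref{gammaaction}, and uniqueness implies the cocycle condition.
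\end{proof}

Formula \eqref{gammaaction} agrees with the equivariant structure computed in \cite[\S7.2]{Kal}.

\subsection{Equivariant cohomology and the evaluation map}
As in \cite[\S7.4]{Kal}, $H^i_\Gamma(X,\LL)$ is the hypercohomology of $\Gamma$ with values in the global sections of the Godement resolution $\GG^\bullet$ of $\LL$. The usual comparison maps
\[\check C^\bullet(\UU,\LL)\longrightarrow\Tot\check C^\bullet(\UU,\GG^\bullet)\longleftarrow\GG^\bullet(X)\]
are quasi-isomorphisms, and they are natural in the space, the cover and the sheaf \cite[Ch.~II, \S5]{God}. The cover $\UU$ by all affine opens is stable under $\Gamma$. Hence $H^i_\Gamma(X,\LL)=\BH^i(\Gamma,C^\bullet)$, where $C^\bullet=\check C^\bullet(\UU,\LL)$.

In the same way, $H^i_\Gamma(\Spec K,\OO)=\BH^i(\Gamma,D^\bullet)$, where $D^\bullet=\check C^\bullet(e^{-1}\UU,e^*\LL)$, and $e^*$ is induced by the pullback $C^\bullet\to D^\bullet$. The cover $e^{-1}\UU$ is affine and $\Gamma$ preserves the rigidification, so $D^\bullet$ is a resolution of the trivial $\Gamma$-module $K$.

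\begin{proof}[Proof of Theorem~\ref{mainequiv}]
The complex $\Ct^\bullet=\check C^\bullet(\pi^{-1}\UU,\pi^*\LL)$ is a resolution of the $G$-module $M(\LL)$. By Lemmas~\ref{multiplier} and~\ref{gamma}, this module is $A$ with the stated action. Consider the diagram
\[
\begin{tikzcd}[column sep=large]
H^i(C^\bullet)\arrow[r]&\BH^i(Y,\Ct^\bullet)&H^i(Y,A)\arrow[l]\\
\BH^i(\Gamma,C^\bullet)\arrow[u]\arrow[r,"\mathrm{inf}"]\arrow[d,"e^*"']&\BH^i(G,\Ct^\bullet)\arrow[u]\arrow[d,"\et^{\,*}"]&H^i(G,A)\arrow[l]\arrow[u]\arrow[d,"\et^{\,*}"]\\
\BH^i(\Gamma,D^\bullet)\arrow[r,equal]&\BH^i(\Gamma,D^\bullet)&H^i(\Gamma,K).\arrow[l]
\end{tikzcd}
\]
The top row is \eqref{Phi}. The map $\mathrm{inf}$ is induced by $G\to\Gamma$ and $\pi^*:C^\bullet\to\Ct^\bullet$. The upward maps are restrictions to subgroups, and the maps $\et^{\,*}$ restrict to $\Gamma$ and pull back along $\et$. On $A=M(\LL)$ this pullback is evaluation at $Z=(1,\dots,1)$, by the normalization of $s$. The diagram commutes at the level of cochains. For the lower left square, this is because $\Gamma\to G\to\Gamma$ is the identity and $\pi\circ\et=e$.

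The leftward maps are isomorphisms, since $\Ct^\bullet$ and $D^\bullet$ are resolutions. By \eqref{acyclic} and the Hochschild--Serre spectral sequence, inflation $H^j(\Gamma,C^p)\to H^j(G,\Ct^p)$ is an isomorphism for all $j$ and $p$. Filtering by $p$ shows that $\mathrm{inf}$ is an isomorphism. The two outer columns now form the diagram of the theorem.
\end{proof}

\begin{remark}
The same naturality describes the action of the theta group. Suppose that $c\in(K^\times)^g$ and $\chi\in\BZ^g$ satisfy $c^{By}=q^{\chi\cdot y}$ for all $y$. Translation $\tau$ by $([c_1],\dots,[c_g])$ permutes $\UU$ and lifts to the automorphism $Z\mapsto cZ$ of $S$, which commutes with $Y$. Since $J_y(cZ)=q^{\chi\cdot y}J_y(Z)$, Corollary~\ref{hom} shows that the isomorphisms $\tau^*\LL^{Q,\ua}\to\LL^{Q,\ua}$ are the monomials $\lambda Z^\chi$. Under $\Phi$, such an isomorphism acts on cocycles by $f(Z)\mapsto\lambda Z^\chi f(cZ)$. The operators of \cite[\S8]{Kal} are of this form.
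\end{remark}

\end{document}
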